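# A short proof of Blanco's theorem on the poles of the complex zeta function of a plane branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanco determined the possible poles of $|f|^{2s}$ for an irreducible plane curve and showed that they all occur for a generic curve. He deduced Yano's conjecture when the monodromy eigenvalues are distinct. We prove these results without resolution of singularities, the monomial curve or Hodge theory. The proof uses one figure-eight loop per characteristic exponent and one Euler beta integral. An example shows that Yano's formula, read with multiplicities, needs some hypothesis.

## 1. Introduction

### Notation and statement

Let $f\in\mathbb C\{x,y\}$ be irreducible and singular at $0$, with characteristic sequence $(n;\beta_1,\dots,\beta_g)$. Put $\beta_0=e_0=n$, $e_j=\gcd(e_{j-1},\beta_j)$ and $n_j=e_{j-1}/e_j$. In suitable coordinates $f=UW$, where $U$ is a unit and

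$$
W(\tau^n,y)=\prod_{\zeta^n=1}\bigl(y-Y(\zeta\tau)\bigr),\qquad Y(\tau)=\sum_{k\in K}a_k\tau^k,\qquad K=\bigcup_{j=0}^g(\beta_j+e_j\mathbb Z_{\ge0}).
$$

Apart from convergence, the only constraint on the Puiseux coefficients is $a_{\beta_1}\cdots a_{\beta_g}\ne0$. For $1\le j\le g$ put

$$
M_j=\sum_{1\le l<j}(e_{l-1}-e_l)\beta_l+e_{j-1}\beta_j,\qquad \bar\beta_j=\frac{M_j}{e_{j-1}},\qquad \rho_j=\frac{n+\beta_j}{M_j}.
$$

The $\bar\beta_j$ are the usual semigroup generators. We have $\bar\beta_j\equiv\beta_j \pmod{e_{j-1}}$ and $M_{j+1}-M_j=e_j(\beta_{j+1}-\beta_j)>0$. Define

$$
\Lambda_j=\{\alpha\in\mathbb Q:\ n_j\bar\beta_j\alpha\in\mathbb Z,\ \ \bar\beta_j\alpha\notin\mathbb Z,\ \ e_{j-1}\alpha\notin\mathbb Z\},
$$

$$
\Pi_j=\Lambda_j\cap[\rho_j,\rho_j+1),\qquad P=\bigcup_{j}\bigl(\Pi_j+\mathbb Z_{\ge0}\bigr).
$$

Thus $-P$ is Blanco's set of candidates: the numbers $\sigma=-\rho_j-\nu/(n_j\bar\beta_j)$ with $\nu\in\mathbb Z_{\ge0}$ and $\bar\beta_j\sigma,\ e_{j-1}\sigma\notin\mathbb Z$.

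The *complex zeta function* of $f$ is the meromorphic continuation of

$$
Z(s,\varphi)=\int|f|^{2s}\varphi\,dV,\qquad dV=dx\wedge dy\wedge d\bar x\wedge d\bar y,
$$

where $\varphi$ is smooth and compactly supported in a small neighbourhood of $0$. A *pole* means a pole for some $\varphi$.

**Theorem.**

**(a)** *All poles are simple. Every negative integer is a pole, and all other poles lie in $-P$.*

**(b)** *There is a non-zero polynomial $\Delta$ in finitely many $a_k$, depending only on the characteristic sequence, such that every element of $-P$ is a pole whenever $\Delta(a)\ne0$.*

**(c)** *Suppose that $\Pi_1,\dots,\Pi_g$ are pairwise disjoint, which holds if the monodromy eigenvalues are pairwise distinct. If $\Delta(a)\ne0$, the $b$-exponents of $f$ are the elements of $\bigcup\Pi_j$, each taken once. These are the exponents conjectured by Yano.*

### Previous results

The theorem is due to Blanco [B1, Theorems 6.7 and 6.8, Corollary 6.9]. There (b) is stated for any finite set of candidates, and (c) for distinct eigenvalues. Earlier, Lichtin [Li] obtained the poles $-\rho_j$. Yano's conjecture [Y] had been proved for $g=1$ by Cassou-Noguès [CN], and for $g=2$ with distinct eigenvalues in [ACLM].

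The proof in [B1] uses toric resolutions, regularized integrals over exceptional curves, estimates for higher derivatives, a case analysis of vanishing residues, and deformations of Teissier's monomial curve. For (c) it also uses Loeser's Hodge-theoretic comparison of poles with Bernstein–Sato roots [Lo].

Blanco's later paper [B2] treats the $b$-exponents through periods. It uses resolution, semistable reduction, a theorem of Deligne and Mostow, the monomial curve and a semicontinuity theorem. These are the two treatments of arbitrary $g$ that I know.

### What is new

The contribution is the proof. To a candidate $\alpha=(n+k)/M_j$ we attach the Puiseux coefficient $a_k$, and we compute the leading term of one period of $(\partial f/\partial a_k)\,dx\wedge dy$. This one computation does two jobs.

* It shows that $\mu$ explicit cycles are independent, where $\mu$ is the Milnor number. They therefore span the homology of the Milnor fibre. All unwanted candidates disappear by counting, and no residue has to be shown to vanish.
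* It shows that the period coefficient with index $\alpha$ has non-zero derivative with respect to $a_k$. This gives genericity.

Part (a) includes the fact that the non-rupture divisors of a branch give no further poles. The auxiliary residue formulas of [B1, §5], which also apply to reducible curves, are neither used nor reproved.

In [B2], Yano's formula is asserted with no hypothesis on the monodromy. Section 6 shows that this assertion fails, as a statement about multiplicities, for the characteristic sequence $(36;45,85)$. So the hypothesis in (c) cannot simply be deleted. The proof of the theorem does not depend on that section.

Several ideas are borrowed. Reading poles from the Hermitian intersection form is due to Barlet [Ba] and Loeser [Lo]. Proposition 6 is in substance Loeser's theorem for a branch, and we give it a direct proof. Beta integrals, and deformation coefficients that enter a residue linearly, appear in [Li, CN, ACLM, B1]. The description of the saturated Brieskorn lattice by period coefficients is Varchenko's [V]. The splitting of the Milnor fibre according to Puiseux pairs [A] motivates our cycles.

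### Classical facts used

**(F1)** [Mi] For $0<\delta\ll\varepsilon\ll1$ let $D=\{|t|<\delta\}$, $X=\{\|(x,y)\|<\varepsilon\}\cap f^{-1}(D)$ and $X_t=X\cap f^{-1}(t)$. The origin is the only critical point of $f$ in $X$. Over $D\setminus\{0\}$ the $X_t$ form a smooth fibre bundle. The fibre is the interior of a compact connected surface with one boundary circle and first Betti number $\mu$. The collar $C=X\cap\{\|(x,y)\|>\varepsilon/2\}$ is a trivial smooth bundle of annuli over all of $D$.

**(F2)** [Mi, Z] We have $\mu=\sum_j(n_j-1)\bar\beta_j-n+1$. Write $\operatorname{ord}h=\operatorname{ord}_\tau h(\tau^n,Y(\tau))$. Then $\operatorname{ord}f_y=\mu+n-1$, and $\operatorname{ord}$ takes exactly $\mu/2$ values smaller than $\mu$.

Part (c) also uses the standard description of the Brieskorn lattice, recalled in Section 5.

Since $\gcd(\bar\beta_j,e_{j-1})=e_j$, inclusion–exclusion and (F2) give

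$$
\sum_j|\Pi_j|=\sum_j\bigl(n_j\bar\beta_j-\bar\beta_j-e_{j-1}+e_j\bigr)=\mu. \tag{1}
$$

For holomorphic $h$, let $\eta_h$ be the Gelfand–Leray form on the fibres, defined by $df\wedge\eta_h=h\,dx\wedge dy$. We write $[\tau^m]$ for the coefficient of $\tau^m$.

## 2. One loop for each characteristic exponent

Fix $j$, and abbreviate $p=n_j$, $\beta=\beta_j$, $M=M_j$. Consider the substitution

$$
\pi_j(\tau,v)=\Bigl(\tau^n,\ \sum_{k<\beta}a_k\tau^k+a_\beta\tau^\beta v\Bigr).
$$

The factors of $W$ become

$$
y-Y(\zeta\tau)=
\begin{cases}
a_\beta\tau^{\beta}\,\bigl(v-\zeta^\beta+O(\tau)\bigr)&\text{if }\zeta^{e_{j-1}}=1,\\[2pt]
a_{\beta_l}\tau^{\beta_l}\bigl(1-\zeta^{\beta_l}+O(\tau)\bigr)&\text{if }\zeta^{e_{l-1}}=1\ne\zeta^{e_l},\ l<j.
\end{cases}\tag{2}
$$

In the first case $\zeta^\beta$ runs $e_j$ times through the $p$-th roots of unity. In the second case $\zeta^{\beta_l}\ne1$. Hence

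$$
f\circ\pi_j=\tau^MF(\tau,v),\qquad F(0,v)=\kappa\,(1-v^p)^{e_j},
$$

where $F$ is holomorphic and $\kappa\neq0$ depends only on $U(0)$ and $a_{\beta_1},\dots,a_{\beta_j}$.

Let $\theta=\exp(2\pi i/p)$, and let $\gamma$ be the following figure-eight loop in the $v$-plane. It leaves $0$ along the ray towards $1$, circles $1$ positively and returns. It then follows the ray towards $\theta$, circles $\theta$ negatively and returns. For integers $0<q<p$,

$$
\int_\gamma v^{q-1}(1-v^p)^{b-1}dv=\frac{(1-\theta^q)\bigl(1-\exp(2\pi ib)\bigr)}{p}\cdot\frac{\Gamma(q/p)\,\Gamma(b)}{\Gamma(q/p+b)},\tag{3}
$$

where the branch of $(1-v^p)^{b-1}$ starts with the value $1$. For $\operatorname{Re}b>0$ this follows by collapsing $\gamma$ onto the two rays, and in general by analytic continuation. In particular, **the integral (3) is non-zero if $pb\notin\mathbb Z$.**

The winding number of $1-v^p$ along $\gamma$ is zero. So for small $\tau$ we can fix a branch of $\log F$ that is continuous on the parametrized closed loop $\gamma$. Put $z=\tau F^{1/M}$, so that $f\circ\pi_j=z^M$. Solve for $\tau=\tau(z,v)$ by the inverse function theorem, shrinking $\delta$ if necessary.

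As $v$ traverses $\gamma$, the point $\pi_j(\tau(z,v),v)$ traces a closed curve in $X_t$, where $t=z^M$. Its homology class $\gamma_j(t)$ is a multivalued flat family. It is fixed by $T^M$, where $T$ is the monodromy.

**Lemma 1.** *There is a convergent expansion $\int_{\gamma_j(t)}\eta_h=\sum_\alpha c_{j,\alpha}(h)\,t^{\alpha-1}$ over $\alpha\in\frac1M\mathbb Z$, where*

$$
c_{j,\alpha}(h)=\frac{na_\beta}{M}\int_\gamma[\tau^{M\alpha-n-\beta}]\Bigl((h\circ\pi_j)\,F^{-\alpha}\Bigr)\,dv. \tag{4}
$$

*In particular, $c_{j,\alpha}=0$ for $\alpha<\rho_j$.*

*Proof.* We have $\pi_j^*(h\,dx\wedge dy)=w\,d\tau\wedge dv$ with $w=na_\beta\tau^{n+\beta-1}(h\circ\pi_j)$. For fixed $v$, write $w\,d\tau=\sum_m w_m(v)z^{m-1}dz$. Residues do not depend on the coordinate, so

$$
w_m(v)=\operatorname{Res}_{z=0}\bigl(z^{-m}w\,d\tau\bigr)=\operatorname{Res}_{\tau=0}\bigl(\tau^{-m}F^{-m/M}w\,d\tau\bigr).
$$

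Since $\pi_j^*df=Mz^{M-1}dz$, the form $\eta_h$ pulls back to $\frac1M\sum_m w_m(v)z^{m-M}dv$. Integrate over $\gamma$ and put $\alpha=m/M$. ∎

For $\alpha\in\Lambda_j$ define

$$
\gamma_{j,\alpha}=\frac1M\sum_{r=0}^{M-1}\exp(-2\pi ir\alpha)\,T^r\gamma_j .
$$

This class depends only on $j$ and on $\alpha \bmod \mathbb Z$. It satisfies

$$
T\gamma_{j,\alpha}=\exp(2\pi i\alpha)\,\gamma_{j,\alpha},\qquad \int_{\gamma_{j,\alpha}}\eta_h=\sum_{\lambda\in\alpha+\mathbb Z}c_{j,\lambda}(h)\,t^{\lambda-1}.
$$

## 3. The key computation and its two consequences

Let $\alpha\in\Lambda_j$ with $\alpha\ge\rho_j$, and put $k=M_j\alpha-n$. Then $k\ge\beta_j$. Also $e_j\mid k$, because $M_j=e_jn_j\bar\beta_j$. So $k\in K$. Keeping $U$ fixed, consider the holomorphic function of $(x,y)$

$$
h_k=\frac{\partial f}{\partial a_k}=-f\sum_{\zeta^n=1}\frac{(\zeta\tau)^k}{y-Y(\zeta\tau)}.
$$

**Lemma 2.** *We have $c_{j,\alpha+1}(h_k)\ne0$. If $l<j$ and $\alpha\in\Lambda_l$, then $c_{l,\alpha+1}(h_k)=0$.*

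*Proof.* By (2), $h_k\circ\pi_l$ is divisible by $\tau^{M_l+k-\beta_l}$. In (4), $c_{l,\alpha+1}$ extracts the coefficient of $\tau^{M_l+(M_l\alpha-n)-\beta_l}$. If $l<j$, then $M_l\alpha-n<k$, so this coefficient is zero.

If $l=j$, it is the leading coefficient, and only the $\zeta$ with $\zeta^{e_{j-1}}=1$ contribute:

$$
c_{j,\alpha+1}(h_k)=-\frac nM\int_\gamma F(0,v)^{-\alpha}\sum_{\zeta^{e_{j-1}}=1}\frac{\zeta^k}{v-\zeta^\beta}\,dv .
$$

Since $e_j\mid k$, there is $q\in\{0,\dots,p-1\}$ with $q\beta\equiv k\pmod{e_{j-1}}$. We have $q\ne0$, because $(n+k)/e_{j-1}=\bar\beta_j\alpha\notin\mathbb Z$. By partial fractions the sum equals

$$
e_j\sum_{u^p=1}\frac{u^q}{v-u}=e_j\,p\,\frac{v^{q-1}}{v^p-1}.
$$

So $c_{j,\alpha+1}(h_k)$ is a non-zero multiple of (3) with $b=-e_j\alpha$. Finally, $pb=-e_{j-1}\alpha\notin\mathbb Z$. ∎

**Proposition 3 (basis).** *For every $f$, the classes $\gamma_{j,\alpha}$ with $1\le j\le g$ and $\alpha\in\Pi_j$ form a basis of $H_1(X_t,\mathbb C)$.*

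*Proof.* By (1) it suffices to prove independence, and we may do so one eigenvalue of $T$ at a time. Suppose that $\sum_l u_l\gamma_{l,\alpha}=0$ is a non-trivial relation, the sum being over those $l$ with $\alpha\in\Lambda_l$. Let $j$ be the largest index with $u_j\ne0$. Adding an integer to $\alpha$, we may assume $\alpha\ge\rho_j$.

Integrate $\eta_{h_k}$ over the relation, with $k=M_j\alpha-n$, and take the coefficient of $t^\alpha$. By Lemma 2 this coefficient is $u_j\,c_{j,\alpha+1}(h_k)\neq0$, a contradiction. ∎

In particular, the monodromy eigenvalues, with multiplicity, are the numbers $\exp(2\pi i\alpha)$ indexed by the pairs $(j,\alpha)$ with $\alpha\in\Pi_j$.

Let $\gamma_{j,\alpha}^*$ be the dual basis of flat cohomology classes, again indexed by $\alpha \bmod \mathbb Z$. Let $H_\alpha$ be the span of the $\gamma^*_{j,\alpha}$ over those $j$ with $\alpha\in\Lambda_j$. Lemma 1 now gives the complete expansion

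$$
[\eta_h]=\sum_{\alpha\in P}t^{\alpha-1}A_\alpha(h),\qquad A_\alpha(h)=\sum_{j:\ \alpha\in\Lambda_j}c_{j,\alpha}(h)\,\gamma_{j,\alpha}^*\in H_\alpha. \tag{5}
$$

Here $A_\alpha=0$ for $\alpha\notin P$, each $A_\alpha(h)$ depends on a finite jet of $h$, and $A_{\alpha+1}(fh)=A_\alpha(h)$.

**Proposition 4 (genericity).** *There is a non-zero polynomial $\Delta$ in finitely many $a_k$ with the following property. If $\Delta(a)\ne0$, then the functional $c_{j,\alpha}$ is non-zero for every $j$ and every $\alpha\in\Pi_j$. Consequently $A_\alpha\ne0$ for all $\alpha\in P$.*

*Proof.* In (4), replacing $W$ by $UW$ amounts to replacing $h$ by $U^{-\alpha}h$. So we may take $U=1$. Expand $(F/F(0,v))^{-\alpha}$ in powers of $\tau$, using (2). This shows that, for each monomial $h$, the number $\kappa^\alpha c_{j,\alpha}(h)$ is a polynomial in finitely many $a_k$ and in the $a_{\beta_l}^{-1}$.

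For $h=1$ and $\alpha\in\Pi_j$, this polynomial is not zero. Indeed, if $\alpha=\rho_j$, it is a non-zero multiple of (3) with $q=1$ and $b=1-e_j\alpha$. If $\alpha>\rho_j$, then $k=M_j\alpha-n>\beta_j$, so $\pi_j$ and $\kappa$ do not involve $a_k$. Differentiating (4) and applying Lemma 2 gives

$$
\frac{\partial}{\partial a_k}\,c_{j,\alpha}(1)=-\alpha\,c_{j,\alpha+1}(h_k)\ne0 .
$$

Let $\Delta$ be the product of these $\mu$ polynomials, with denominators cleared. The last assertion follows from $A_{\alpha+1}(fh)=A_\alpha(h)$. ∎

## 4. From periods to poles

The surface $X_t$ has one boundary circle, so $H^1_c(X_t)\to H^1(X_t)$ is an isomorphism. By Poincaré duality,

$$
Q(u,u')=i\int_{X_t}u\wedge\overline{u'}\qquad(u\text{ represented with compact support})
$$

is a non-degenerate Hermitian form on $H^1(X_t,\mathbb C)$. It is invariant under parallel transport, so the eigenspaces $H_\alpha$, $0<\alpha<1$, are mutually orthogonal. Since $Q(\bar u,\bar u)=-Q(u,u)$, its signature is $(\mu/2,\mu/2)$.

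Put $Q_\alpha(h,h')=Q(A_\alpha h,A_\alpha h')$. By (5) and orthogonality,

$$
\text{the mean of }Q([\eta_h],[\eta_{h'}])\text{ over }|t|=r\ \text{ is }\ \sum_{\alpha\in P}Q_\alpha(h,h')\,r^{2\alpha-2}. \tag{6}
$$

We need an explicit compactly supported representative of $[\eta_h]$. The period of $\eta_h$ around the annulus $C\cap X_t$ is zero. For $t\ne0$ this holds because the core circle bounds in $X_t$, and for $t=0$ it follows by continuity. Integrating along the fibres from a smooth section of $C\to D$, we obtain a smooth function $G$ on $C$ with $dG=\eta_h$ on each fibre.

Let $0\le\chi\le1$ be smooth, compactly supported in the open $\varepsilon$-ball, and equal to $1$ near the closed $\varepsilon/2$-ball. On $X_t$, the form $\eta_h-d((1-\chi)G)=\chi\eta_h+G\,d\chi$ has compact support. Therefore

$$
Q([\eta_h],[\eta_{h'}])=i\int_{X_t}(\chi\eta_h+G\,d\chi)\wedge\overline{\eta_{h'}}. \tag{7}
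$$

**Proposition 5.** *For $\varphi\in C_c^\infty(X)$, the function $Z(s,\varphi)$ extends meromorphically to $\mathbb C$, with at most simple poles, all in $\mathbb Z_{<0}\cup(-P)$. Every negative integer is a pole for some $\varphi$. For $\alpha\in P$, the number $-\alpha$ is a pole for some $\varphi$ if and only if $Q_\alpha\ne0$.*

*Proof.* We first treat test functions with a prescribed germ. Let $\psi(|t|)$ be a cut-off function on $D$, equal to $1$ near $0$. For monomials $h,h'$, define $\varphi_{h,h'}\in C_c^\infty(X)$ by

$$
\varphi_{h,h'}\,dV=\psi(|f|)\,\bigl(\chi h\,dx\wedge dy+G\,df\wedge d\chi\bigr)\wedge\overline{h'\,dx\wedge dy}.
$$

It equals $h\overline{h'}$ near the origin. By Fubini's theorem, (7) and (6),

$$
Z(s,\varphi_{h,h'})=4\pi\int_0^\delta\psi(r)\sum_{\alpha\in P}Q_\alpha(h,h')\,r^{2s+2\alpha-1}\,dr .
$$

This is meromorphic on $\mathbb C$, and its polar parts are $2\pi Q_\alpha(h,h')/(s+\alpha)$.

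Next let $\varphi$ vanish to high order at the origin. On $X\setminus\{0\}$ consider the vector field

$$
\xi=\frac{\overline{f_x}\,\partial_x+\overline{f_y}\,\partial_y}{|f_x|^2+|f_y|^2}.
$$

It satisfies $\xi f=1$ and $\xi\bar f=0$, so $\xi(f^m|f|^{2s})=(s+m)f^{m-1}|f|^{2s}$. The ideal $(f_x,f_y)$ contains a power of the maximal ideal. Hence each derivative of the coefficients of $\xi$ grows at most like a negative power of $\|(x,y)\|$ at the origin.

Fix $m$, and let $\xi^*$ be the transpose of $\xi$. If $\varphi$ vanishes at $0$ to sufficiently high order, then $(\xi^*)^m\varphi$ is continuous on $X$, and for $\operatorname{Re}s\gg0$ we may integrate by parts $m$ times:

$$
(s+1)\cdots(s+m)\,Z(s,\varphi)=\int f^m|f|^{2s}\,(\xi^*)^m\varphi\ dV .
$$

The right side is holomorphic for $\operatorname{Re}s>-m/2$. In that half-plane, $Z(s,\varphi)$ therefore has at most simple poles, all at negative integers.

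By Taylor's formula, every test function is a finite linear combination of the $\varphi_{h,h'}$ plus a remainder of this second kind. Since $m$ is arbitrary and $P\cap\mathbb Z=\emptyset$, the first and last assertions follow.

Finally, near a smooth point of $X_0$ we can take $t=f$ as a coordinate. The integral $\int|t|^{2s+2m}\psi(|t|)\,i\,dt\wedge d\bar t$ has a pole at $s=-m-1$, so every negative integer is a pole. ∎

It remains to exclude cancellation in $Q_\alpha$ when $\alpha$ belongs to several $\Lambda_j$.

**Proposition 6.** *If $A_\alpha\ne0$, then $Q_\alpha\ne0$.*

*Proof.* This is clear if $Q$ is negative definite on $H_\alpha$, so assume that it is not. Let $\alpha_0\in(0,1)$ be the fractional part of $\alpha$. Since $Q_{\lambda+1}(fh,fh)=Q_\lambda(h,h)$, it suffices to find $h$ with $Q_{\alpha_0}(h,h)>0$.

For each $\lambda\in(0,1)$ choose a maximal negative definite subspace $H_\lambda^-\subset H_\lambda$. Their codimensions add up to $\mu/2$, and the codimension for $\lambda=\alpha_0$ is positive. So the requirements

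$$
A_\lambda(h)\in H_\lambda^-\qquad\text{for all }\lambda\in(0,1),\ \lambda\ne\alpha_0,
$$

amount to fewer than $\mu/2$ linear conditions on $h$.

By (F2) there are $\mu/2$ polynomials whose orders on the branch are distinct and smaller than $\mu$. Some non-trivial linear combination $h$ of them satisfies the conditions, and it has $\operatorname{ord}h<\mu$. By (6), as $r\to0$ the mean of $Q([\eta_h],[\eta_h])$ over $|t|=r$ is at most

$$
Q_{\alpha_0}(h,h)\,r^{2\alpha_0-2}+O(1). \tag{8}
$$

On $X_0$, the form $\eta_h=-h\,dx/f_y$ has order $\operatorname{ord}h-\mu<0$ in $\tau$, by (F2). So it is not square integrable. Away from the origin $f$ is a submersion, and fibre integrals of compactly supported forms are continuous in $t$. As the integrand is non-negative, it follows that

$$
i\int_{X_t}\chi\,\eta_h\wedge\overline{\eta_h}\longrightarrow+\infty\qquad(t\to0).
$$

The term with $G\,d\chi$ in (7) stays bounded. Hence (8) tends to $+\infty$, which forces $Q_{\alpha_0}(h,h)>0$. ∎

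**Proof of (a) and (b).** Part (a) is contained in Proposition 5. By Propositions 5 and 6, for $\alpha\in P$ the number $-\alpha$ is a pole exactly when $A_\alpha\ne0$. Proposition 4 now gives (b). ∎

*Remark.* The branches for which $-\alpha$ is not a pole are exactly the common zeros of the polynomials $\kappa^\alpha c_{j,\alpha}(h)$, for $\alpha\in\Lambda_j$ and $h$ a monomial. They therefore form a proper closed analytic subset of any connected equisingular holomorphic family containing every analytic type. This applies to the family used to define "generic" in [B1].

## 5. The $b$-exponents

The map $h\,dx\wedge dy\mapsto[\eta_h]$ identifies the Brieskorn lattice $H''=\Omega^2/(df\wedge d\mathcal O)$ with a free $\mathbb C\{t\}$-module of rank $\mu$, consisting of germs of sections of the cohomology bundle. The operator $\partial_t$ acts as the flat connection [Br, Ma]. The *$b$-exponents* are by definition the eigenvalues, with multiplicity, of $\partial_tt$ on $\tilde H''/t\tilde H''$, where $\tilde H''$ is the $\mathbb C\{t\}$-module $\sum_{m\ge0}(\partial_tt)^mH''$.

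**Proof of (c).** By Proposition 3, distinct monodromy eigenvalues force the $\Pi_j$ to be disjoint. Put

$$
L=\bigoplus_{j}\ \bigoplus_{\alpha\in\Pi_j}\mathbb C\{t\}\cdot t^{\alpha-1}\gamma_{j,\alpha}^* .
$$

The operator $\partial_tt$ preserves $L$ and multiplies the generator indexed by $(j,\alpha)$ by $\alpha$. By (5) we have $H''\subset L$, and so $\tilde H''\subset L$.

The image of $\tilde H''$ in $L/tL$ is stable under $\partial_tt$. If the $\Pi_j$ are disjoint, this operator has distinct eigenvalues, so the image is spanned by some of the generators. The $(j,\alpha)$-coordinate of $[\eta_h]$ in $L/tL$ is $c_{j,\alpha}(h)$. If $\Delta(a)\ne0$, Proposition 4 shows that no generator is missing. By Nakayama's lemma $\tilde H''=L$, so the $b$-exponents are the elements of $\bigcup\Pi_j$.

It remains to compare this list with Yano's. Let $S(d,\rho)=\sum t^\lambda$, summed over $\lambda\in\frac1d\mathbb Z\cap[\rho,\rho+1)$. By inclusion–exclusion,

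$$
\sum_{\alpha\in\Pi_j}t^\alpha=S(n_j\bar\beta_j,\rho_j)-S(\bar\beta_j,\rho_j)-S(e_{j-1},\rho_j)+S(e_j,\rho_j).
$$

We have $1/n<\rho_1<2/n\le1/e_1$. For $j\ge2$ we have $0<\rho_j<1/e_{j-1}$, because $\bar\beta_j-\beta_j\ge\beta_1>n$. Hence $S(e_j,\rho_j)=S(e_j,\rho_{j+1})$ for $j<g$. On summing over $j$, the last two terms telescope to $t-S(n,\rho_1)$.

Yano's integers are $R_j=n_j\bar\beta_j$, $r_j=(n+\beta_j)/e_j$, $R_j'=\bar\beta_j$ and $r_j'=\lfloor r_j/n_j\rfloor+1$, together with $R_0'=n$ and $r_0'=2$. Since $n_j\nmid r_j$, we obtain

$$
\sum_j\sum_{\alpha\in\Pi_j}t^\alpha=t+\sum_{j=1}^g t^{r_j/R_j}\frac{1-t}{1-t^{1/R_j}}-\sum_{j=0}^g t^{r_j'/R_j'}\frac{1-t}{1-t^{1/R_j'}}. \tag{9}
$$

The right side is Yano's conjectured generating function for the generic $b$-exponents. ∎

## 6. The hypothesis in (c) cannot be deleted

Identity (9) holds whether or not the $\Pi_j$ are disjoint.

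**Proposition 7.** *For the characteristic sequence $(36;45,85)$, the coefficient of $t^{11/180}$ in Yano's series is $2$. For every branch with this characteristic sequence, $11/180$ has multiplicity at most $1$ as a $b$-exponent.*

*Proof.* Here

$$
(e_1,e_2)=(9,1),\quad (M_1,M_2)=(1620,1980),\quad (\bar\beta_1,\bar\beta_2)=(45,220),\quad(\rho_1,\rho_2)=\bigl(\tfrac9{180},\tfrac{11}{180}\bigr).
$$

Let $\alpha=11/180$. The numbers $180\alpha$ and $1980\alpha$ are integers, while $45\alpha$, $36\alpha$, $220\alpha$ and $9\alpha$ are not. So $\alpha\in\Pi_1\cap\Pi_2$, and (9) gives the first claim.

The exponents $M_j\alpha-n-\beta_j$ in (4) are $18$ and $0$, whereas $h\circ\pi_j=h(0)+O(\tau^{36})$. Thus $A_\alpha(h)=h(0)A_\alpha(1)$. Taking the coefficient of $t^{\alpha-1}$ therefore maps $\tilde H''$ into $\mathbb C\,A_\alpha(1)$. This map kills $t\tilde H''$, because $\alpha<1$. It suffices to show that it is injective on the generalized $\alpha$-eigenspace $E\subset\tilde H''/t\tilde H''$.

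Let $u\in\tilde H''$ represent an element of $E$ and have no $t^{\alpha-1}$ term. Since $\tilde H''$ has rank $\mu$, we have $t^NL\subset t\tilde H''$ for some $N$. For large $B$, the operator

$$
\prod_{\lambda\in P,\ \lambda\le B,\ \lambda\ne\alpha}(\partial_tt-\lambda)
$$

sends $u$ into $t^NL$. This operator is invertible on $E$, so the class of $u$ is zero. ∎

As an independent check, Saito's formula [S] gives $9/180$ (simple) and $13/180$ as the two smallest spectral numbers of this class, normalized to lie in $(0,2)$. So for $\alpha<13/180$ the coefficient $A_\alpha(h)$ can depend only on $h(0)$, as found above.

Proposition 7 contradicts the unrestricted statement of [B2], where $b$-exponents are counted as roots of the characteristic polynomial. I have not identified the step of that proof which fails. The example has a repeated monodromy eigenvalue, so it is consistent with [B1].
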